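\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}

\title{Sharp Exponents for Tree Covers with\\ Several Terminals and Several Good Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We cover an $n$-point metric by $k$ dominating trees so that every set of $r$ points has its diameter approximately preserved in $\lambda$ of the trees. For all fixed $r\ge2$ and $\lambda\ge1$, we show that the optimal exponent of $n$ in the distortion is $(1+o(1))(\lambda/k^r)^{1/(r-1)}$ as $k\to\infty$. For pairs this is $(1+o(1))\lambda/k^2$, and for triples it is $(1+o(1))\sqrt\lambda/k^{3/2}$. This sharpens and extends the exponent $O(1/k^2)$ obtained for $r=2$, $\lambda=1$ by Petruschka, Petruschka and Tzalik (2026). The upper bound converts a Ramsey cover by $m$ ultrametrics into a cover by $(1+o(1))\lambda^{1/r}m^{1-1/r}$ trees. This number of trees is optimal, including the leading constant.
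\end{abstract}

\section{Introduction}

A tree cover replaces a metric by a few trees and lets each query use a tree that suits it. We allow a query to be a set of points, and to ask for more than one suitable tree. Throughout, $(X,d_X)$ is a metric space with $n\ge2$ points, and logarithms are binary.

\begin{definition}
A weighted tree $T$ with $X\subseteq V(T)$ is \emph{dominating} if $d_T\ge d_X$ on $X$. Dominating trees $T_1,\dots,T_k$ form an \emph{$(\alpha,r,\lambda)$-cover} if every $S\subseteq X$ with $|S|\le r$ satisfies $\diam_{T_j}S\le\alpha\diam_XS$ for at least $\lambda$ indices $j$.
\end{definition}

\begin{definition}
Dominating trees $T_1,\dots,T_m$ form an \emph{$\alpha$-Ramsey cover} if there is a partition $X=H_1\sqcup\dots\sqcup H_m$ such that $d_{T_c}(x,y)\le\alpha\, d_X(x,y)$ for all $x\in H_c$ and $y\in X$.
\end{definition}

Ordinary tree covers are the case $r=2$, $\lambda=1$. For larger $r$, any $r$ terminals can be connected within one tree at cost at most $(r-1)\alpha$ times that of their optimal Steiner tree. For larger $\lambda$, the guarantee survives the loss of any $\lambda-1$ trees. An $\alpha$-Ramsey cover is a $(2\alpha,r,1)$-cover for every $r$. Bartal, Fandina and Neiman constructed Ramsey covers whose trees induce ultrametrics on $X$.

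\begin{theorem}[{\cite[Theorem 1 and its proof]{BFN22}}]\label{thm:bfn}
For every $m\ge1$, every $n$-point metric has an $O(n^{1/m}(\log n)^{1-1/m})$-Ramsey cover by $m$ ultrametrics.
\end{theorem}

Petruschka, Petruschka and Tzalik~\cite{PPT26} turned any $\alpha$-Ramsey cover with $m$ trees into a $(3\alpha,2,1)$-cover with $O(\sqrt m)$ trees. This gives distortion $n^{O(1/k^2)}\log n$ with $k$ trees. Following Chen, Tan and Xu~\cite{CTX26}, a lower bound of $\Omega_k(n^{1/(k-1)^2})$ for $k\ge3$ was proved by Chen, Huang, Tan and Xu~\cite{CHTX26}. Repeating each tree of~\cite{PPT26} $\lambda$ times gives exponent $O(\lambda^2/k^2)$ for $r=2$. For $r\ge3$ we know of no earlier upper bound beyond Theorem~\ref{thm:bfn}.

We give a reduction that uses the asymptotically optimal number of trees for every $r$ and $\lambda$.

\begin{theorem}[Main Result]\label{thm:main}
Fix integers $r\ge2$, $\lambda\ge1$ and a real $\eps>0$, and let $m$ be sufficiently large. If $X$ has an $\alpha$-Ramsey cover by $m$ ultrametrics, then it has a $(360m^2\alpha,r,\lambda)$-cover by at most $(1+\eps)\lambda^{1/r}m^{1-1/r}$ ultrametrics.
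\end{theorem}

The matching lower bound extends the cyclic-symmetry argument of~\cite{CHTX26}.

\begin{theorem}\label{thm:lower}
Let $q$ be an odd prime with $\lambda\le k<\lambda q^{r-1}$. For all large $n$, there is an $n$-point metric on which every $(\alpha,r,\lambda)$-cover with $k$ trees has $\alpha=\Omega_{k,q}\bigl(n^{1/(k(q-1)+1)}\bigr)$.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $r,\lambda,\eps$, let $k$ be sufficiently large, and put $\mu=(\lambda/k^r)^{1/(r-1)}$. Every $n$-point metric has an $(\alpha,r,\lambda)$-cover with $k$ trees and
\[
\alpha=O_{r,\lambda,\eps}\bigl(n^{(1+\eps)\mu}\log^3n\bigr),
\]
while some $n$-point metrics require $\alpha=\Omega_k(n^{(1-\eps)\mu})$.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:bfn} and~\ref{thm:main}, the latter with a smaller $\eps$ and resulting threshold $m_*$. Take $m$ to be the smaller of $\lceil1/((1+\eps)\mu)\rceil$ and $\max\{m_*,\lceil\log n\rceil\}$. For the lower bound, the prime number theorem supplies $q=(1+o(1))(k/\lambda)^{1/(r-1)}$ in Theorem~\ref{thm:lower}.
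\end{proof}

Unlike the reduction of~\cite{PPT26}, ours needs ultrametrics and loses a factor $O(m^2)$ rather than $3$. Neither affects the exponent. Our $o(1)$ term decays very slowly, and we do not determine the exact exponent for an individual $k$.

Section~\ref{sec:game} reduces Theorem~\ref{thm:main} to a game on the circle, Section~\ref{sec:proof} solves the game, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. From~\cite{PPT26} we take the use of pivots and the idea of breaking symmetry by repeated halving. Our rounding step is a form of the R\"odl nibble~\cite{Rod85}, which Kahn applied to covers of intersecting families~\cite{Kah94}. Sampling a locally treelike graph and rescaling by the probability of being uncovered are ideas from online edge coloring~\cite{KLSST22,BSVW24}. We reduce the number of random seeds as in Newman's theorem~\cite{New91}.

\section{Warm-up: A Game on the Circle}\label{sec:game}

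Put $\rho=1/(20m^2)$. An \emph{input} is a vector $u\in(\mathbb R/\mathbb Z)^m$, whose coordinates are called \emph{walls}. Let $d_i(u,v)$ be the largest circular distance between corresponding walls of $u$ and $v$ among the first $i$, with $d_0=0$. A \emph{strategy with $k$ slots} assigns to each input $u$ positions $f_1(u),\dots,f_k(u)\in[0,1)$.

A \emph{scene} consists of a prefix length $i\in[0..m]$ and $r$ players with inputs $u_1,\dots,u_r$, such that $d_i(u_a,u_b)\le\rho$ for all $a,b$. Slot $j$ \emph{wins} the scene if, for at least one of the inputs, all of its first $i$ walls are at circular distance more than $\rho$ from the subinterval of $[0,1)$ spanned by $f_j(u_1),\dots,f_j(u_r)$. A player knows only its own input, and does not know $i$.

\begin{proposition}\label{prop:game}
For fixed $r,\lambda,\eps$ and large $m$, there is a strategy with at most $(1+\eps)\lambda^{1/r}m^{1-1/r}$ slots in which every scene is won by at least $\lambda$ slots.
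\end{proposition}

\begin{claim}
Proposition~\ref{prop:game} implies Theorem~\ref{thm:main}.
\end{claim}

\begin{proof}
Let $U_1,\dots,U_m$ be the given ultrametrics, numbered so that $H_1\ne\emptyset$. Put $R_c(x)=d_X(x,H_1\cup\dots\cup H_c)$. This is nonincreasing in $c$, and $R_m=0$. Give $x$ the input $u(x)$ whose $c$-th wall is $\log R_c(x)\bmod1$, or $0$ if $R_c(x)=0$.

Fix a slot $j$. For $\ell\in\mathbb Z$, let $c_\ell(x)$ be the least $c$ such that
\begin{equation}\label{eq:test}
R_c(x)<2^{\ell+f_j(u(x))}.
\end{equation}
Write $x\approx_\ell y$ if $c_\ell(x)=c_\ell(y)=c$ and $U_c(x,y)\le3\alpha2^\ell$. This is an equivalence relation, and it has a single class for large $\ell$. For $x\ne y$, set $V_j(x,y)=3\alpha2^\ell$, where $\ell$ is least such that $x\approx_{\ell'}y$ for all $\ell'\ge\ell$. Then $V_j$ is an ultrametric dominating $d_X$.

If $c_\ell(x)=c$, minimality gives a pivot $z\in H_c$ with $d_X(x,z)<2^{\ell+1}$. So if also $c_\ell(y)=c$ and $d_X(x,y)\le2^\ell$, then $U_c(x,y)\le\max\{U_c(z,x),U_c(z,y)\}\le3\alpha2^\ell$, and $x\approx_\ell y$.

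Let $|S|\le r$ and $\Delta=\diam_XS>0$. Let $i$ be the number of indices $c$ with $\min_{x\in S}R_c(x)\ge2\Delta/\rho$. For $c\le i$, the numbers $\log R_c(x)$, $x\in S$, differ by at most $\log(1+\rho/2)\le\rho$. Thus the inputs of $S$, repeated if necessary, form a scene with prefix $i$.

Suppose slot $j$ wins it. For $c\le i$ and any $\ell$, all the numbers $\log R_c(x)$ lie on one side of the winning interval translated by $\ell$. So~\eqref{eq:test} holds for all points of $S$ or for none. For $c>i$ we have $R_c<3\Delta/\rho$ on $S$. Hence $c_\ell$ is constant on $S$ whenever $2^\ell\ge3\Delta/\rho$, and $\diam_{V_j}S\le18\alpha\Delta/\rho=360m^2\alpha\Delta$.
\end{proof}

To see where the number of slots comes from, give each slot its own arc of length $1/k$, and let the players choose independent uniform positions in it. The walls cut these arcs into at most $m+k$ pieces. By convexity, the expected number of slots in which all players choose the same piece is at least $k^r/(m+k)^{r-1}$. This is about $\lambda$ when $k=\lambda^{1/r}m^{1-1/r}$. The task is to achieve this average in every scene.

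\section{Proof of Main Theorem~\ref{thm:main}}\label{sec:proof}

We prove Proposition~\ref{prop:game}. Put $p=m^{1/r}$ and assume $\eps<1$. A \emph{constant} is a quantity independent of $m$, and $m$ is always sufficiently large.

We divide the players into a constant number of \emph{types}. Scenes with a repeated type cost few slots (Section~\ref{sec:types}). In the other scenes, each player uses one of $O(p)$ random seeds, and the player of highest type tries to meet all combinations of seeds of the others. It meets nearly all of them in the main slots (Sections~\ref{sec:round} and~\ref{sec:mainslots}), and the exceptions again cost few slots (Section~\ref{sec:lists}). Each group of slots uses the whole circle separately. Positions that we do not specify are arbitrary.

\subsection{Scenes with a repeated type}\label{sec:types}

A \emph{grid} with $k'$ slots and $Z$ indices consists of $k'Z$ equally spaced points of the circle, labeled $(j,z)$. To play index $z$ in slot $j$ is to choose the point $(j,z)$. A point is \emph{$\gamma$-dead} for $(u,i)$ if it is within distance $\gamma$ of one of the first $i$ walls of $u$. In all our uses $2\gamma$ is less than the spacing, so at most $m$ points are dead.

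For a block $B$ of slots, the \emph{strip} $(B,z)$ is $\{(j,z):j\in B\}$. It is \emph{$e$-healthy} in a scene with prefix $i$ if, for some input $u$ of the scene, at most a $2^{-e-1}$ fraction of its points are $(e+1)\rho$-dead for $(u,i)$.

\begin{claim}\label{cl:select}
Let $e\ge1$, and let $B$ be split into $2g$ equal parts. Given $g$ indices, a player can assign them distinct parts $B_z$ so that, in every scene containing this player, if $(B,z)$ is $e$-healthy then $(B_z,z)$ is $(e-1)$-healthy.
\end{claim}

\begin{proof}
Let $u$ be the input. For each $z$, take the largest $i_z$ such that at most a $2^{-e-1}$ fraction of $(B,z)$ is $e\rho$-dead for $(u,i_z)$. In at least $g$ parts this fraction is at most $2^{-e}$, so distinct such parts can be chosen greedily. If $(B,z)$ is $e$-healthy in a scene with prefix $i$, then $i\le i_z$ by the triangle inequality, and the claim follows.
\end{proof}

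Suppose the slots are divided into blocks of size $(2Z)^e$. Then $e$ players can act as \emph{finishers}. The first applies Claim~\ref{cl:select} to every block, with all $Z$ indices, and plays $z$ on $B_z$. The second does the same within every part, with $e-1$ in place of $e$, and so on. If the other $r-e$ players all play one $e$-healthy strip $(B,z)$, then everyone plays a common $0$-healthy point, and the scene is won.

\begin{claim}\label{cl:types}
There is a constant $\bar t$ and an assignment of a type in $[1..\bar t]$ to each input such that $\eps p^{r-1}$ slots suffice to win every scene with a repeated type.
\end{claim}

\begin{proof}
Each input will choose a \emph{name} of $\lceil4\log m\rceil$ bits. Its type is given by the first $\log\bar t$ bits, where $\bar t\ge8$ is a power of two.

\emph{Scenes with a repeated name.} Take a grid with $k'=\lceil p^{r-1}/\log m\rceil$ and $Z=\lceil2m/k'\rceil$, so $2m\le k'Z\le3m$. Each name plays an independent uniform index in each slot. Let $D$ be a set of at most $m$ grid points. A nonempty set of at most $r-1$ names is \emph{blocked} by $D$ if its members play no common point outside $D$. This has probability at most $\exp(-m/Z^{r-1})\le e^{-\sqrt p}$, independently for disjoint sets. So the probability that some $D$ blocks $m$ disjoint sets is at most $2^{3m}m^{O(m)}e^{-m\sqrt p}<1$. Fix indices for which this does not happen. For each $D$, fix a maximal disjoint family of blocked sets, and let $F(D)$ be its union. Then $|F(D)|\le rm$, and $F(D)$ meets every blocked set.

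Let $D(u,i,\gamma)$ be the set of $\gamma$-dead points for $(u,i)$. We require the name of $u$ to avoid $F(D(u,i,\gamma))$ for all $i\in[0..m]$ and $\gamma\in\{2\rho,4\rho,\dots,2(m+1)\rho\}$. This excludes $O(m^3)$ names. In a scene, the $m+1$ sets $D(u_1,i,\gamma+\rho)\setminus D(u_1,i,\gamma-\rho)$ are disjoint and have total size at most $m$. So one is empty, and for that $\gamma$ all players have the same set $D=D(u_a,i,\gamma)$. Their names avoid $F(D)$. If there are at most $r-1$ different names, the players therefore share a point outside $D$, and win.

\emph{Scenes with distinct names.} Let $d$ be the length of the longest common prefix of two of the names. If a type is repeated, then $\log\bar t\le d<4\log m$. We build slots for each such $d$. The \emph{class} of a name is its first $\lfloor d/(4r)\rfloor$ bits, so the number of classes is $Q=2^{\lfloor d/(4r)\rfloor}\le p$. Put
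\[
Y=\bigl\lceil(2d^2Qm)^{1/r}/Q\bigr\rceil,\qquad Z=QY,\qquad k_d=2Y(2Z)^{r-2}=O(d^2Q^{-1/r}p^{r-1}).
\]
Take a grid with $k_d$ slots and $Z$ indices, and give $Y$ indices to each class. We require the name of $u$ to be such that its class has at most $d^2m/Q$ points that are $r\rho$-dead for $(u,m)$. Over all $d$, this excludes at most a fraction $\sum_{d\ge3}d^{-2}<1/2$ of the names. So some name meets all our requirements.

There are $r$ roles. In role $1$, a player plays throughout one index of its class that has at most $d^2m/Z\le2^{-r}k_d$ dead points. This strip is $(r-1)$-healthy. In role $2$, a player applies Claim~\ref{cl:select} to the $Y$ indices of its class. The other $r-2$ roles are finishers. The scene is won if all roles are filled and the first two players have the same class.

By a union bound over random maps, there are $O(d)$ maps $\{0,1\}^{d+1}\to[1..r]$ such that every sequence of $r$ distinct strings is sent to $(1,\dots,r)$ by one of them. We use a copy of the grid for each map, which assigns roles by the first $d+1$ bits of the name. One copy wins the scene. The total number of slots is
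\[
k'+\sum_{d\ge\log\bar t}O\bigl(d^32^{-d/(4r^2)}\bigr)p^{r-1},
\]
which is at most $\eps p^{r-1}$ if $\bar t$ is large enough.
\end{proof}

From now on the players of a scene have distinct types and are numbered in increasing order of type.

\subsection{Short lists of exceptions}\label{sec:lists}

Give each type $t$ its own set $W_t$ of $\lceil C_tp\rceil$ \emph{rows}, where $C_t$ is a constant. A \emph{$b$-chain below $t$} is a sequence of $b$ rows with strictly increasing types, all less than $t$. We allow the empty chain.

\begin{claim}\label{cl:lists}
There is $\theta\in(0,1)$, depending only on $r,\eps,\bar t$, such that the following holds if each $C_t$ is sufficiently large in terms of the preceding ones. For each input of type $t$, all but $\sqrt{C_t}\,p$ rows of $W_t$ can be declared \emph{admissible}, with this guarantee. Suppose each input chooses an admissible row and, for each $1\le b<r$, a list of at most $\theta p^b$ $b$-chains below its type. Then $\eps p^{r-1}$ slots suffice to win every scene in which, for some $b$, the rows of the first $b$ players form a chain listed by player $b+1$.
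\end{claim}

\begin{proof}
Put $k'=\lfloor\eps p^{r-1}/(r\bar t^{\,r})\rfloor$ and $Z=\lceil2^{r+2}m/k'\rceil\ge p$. For $1\le b<r$, grid $b$ has $Z$ indices and $n_b=\lfloor k'/(2Z)^{r-b-1}\rfloor=\Theta(p^b)$ blocks of $(2Z)^{r-b-1}$ slots each. Each row \emph{owns} one independent uniformly random strip in each block. Choose a constant $\beta\in(0,1)$ with $n_bZ/(2(2Z)^b)\ge\beta p$ for all $b$, and put $\theta=\beta/8$.

For an $a$-chain $\bs$, let $\mathcal H_b(\bs;u,i)$ be the set of strips of grid $b$ that are owned by all rows of $\bs$ and in which at most a $2^{-r}$ fraction of the points are $(r-a)\rho$-dead for $(u,i)$. Call $\bs$ \emph{fit} for $(u,i)$ if
\[
|\mathcal H_b(\bs;u,i)|\ge\frac{n_bZ}{2(2Z)^a}\qquad\text{for all }\max\{a,1\}\le b<r.
\]
The empty chain is always fit, by the choice of $Z$. Given $u$, ignore chains that are never fit. For the others, write $\mathcal H_b(\bs)$ for the set at the largest $i$ for which $\bs$ is fit. A row \emph{spoils} $\bs$ if, for some $b>a$, it owns fewer than $|\mathcal H_b(\bs)|/(2Z)$ strips of $\mathcal H_b(\bs)$. A row of type $t$ is admissible for $u$ if it spoils at most $\theta p^a$ $a$-chains below $t$, for each $0\le a\le r-2$. In particular, it does not spoil the empty chain.

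\emph{Most rows are admissible.} In this paragraph the implied constants do not depend on $C_t$. Let $\ell(y)$ be the number of chains below $t$ all of whose rows own the strip $y$. Then $\E\,\ell(y)^2=O(1)$. By Markov's inequality, with probability at least $1-1/(2\bar t)$ we have $\sum_y\ell(y)^2=O(n_bp)$ in every grid $b$. Fix such earlier rows, and fix $a<b$. As $u$ varies, there are $2^{O(n_bp)}$ possible systems $(\mathcal H_b(\bs))_{\bs}$. Fix one, and a family $\mathcal F$ of at least $\theta p^a/r$ of its $a$-chains. For a new row, count the pairs $(\bs,y)$ with $\bs\in\mathcal F$ and $y\in\mathcal H_b(\bs)$ owned by that row. This count is a sum of independent nonnegative variables, one per block. Its mean is $M=\Omega(n_b)$, and the sum of the second moments is $V=O(n_b)$. It is below $M/2$ with probability at most $e^{-M^2/(8V)}=e^{-\Omega(n_b)}$~\cite{Mau03}. There are only $2^{O(p^a)}=2^{o(n_b)}$ families $\mathcal F$. So a row spoils $\theta p^a/r$ or more $a$-chains through grid $b$ with probability $e^{-\Omega(n_b)}$. The probability that, for some system, at least $\sqrt{C_t}\,p/r^2$ rows do so is at most
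\[
2^{O(n_bp)}\,2^{|W_t|}\,e^{-\Omega(\sqrt{C_t}\,n_bp)}=o(1).
\]

\emph{Distinct blocks can be chosen.} With probability $1-o(1)$, no strip has more than $\log m$ owners. For a nonempty family $\mathcal F$ of at most $2\theta p^b$ $b$-chains, define the load of a block of grid $b$ as the number of chains in $\mathcal F$ whose rows own a common strip in it. Here we count only strips with at most $\log m$ owners. The expected load is at most $|\mathcal F|/Z^{b-1}\le\beta p/4$, and each of the $O(p)$ rows affects it by $O(\log^bm)$. By McDiarmid's inequality, the load exceeds $\beta p/2$ with probability at most $e^{-\sqrt p}$, independently for different blocks. There are $m^{O(g)}$ ways to choose a family of size $g$ and $\lceil gp^{-1/3}\rceil$ blocks. So, with probability $1-o(1)$, every $\mathcal F$ has fewer than $|\mathcal F|p^{-1/3}$ blocks of load above $\beta p/2$. Their total load is at most $|\mathcal F|p^{-1/3}Z\log^bm\le|\mathcal F|\beta p/2$.

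Fix an outcome with all these properties. For a $b$-chain, $\mathcal H_b(\bs)$ has strips in at least $\beta p$ blocks. Counting loads, the sets $\mathcal H_b(\bs)$ for $\bs\in\mathcal F$ together meet at least $|\mathcal F|$ blocks. By Hall's theorem, we can choose one strip from each of these sets, all in different blocks.

\emph{The play.} Each player adds to its lists the chains that its row spoils. Use a copy of grid $b$ for each $b$ and each increasing sequence of $r$ types. In it, players of the first $b$ types play the strips of their rows. A player of the next type plays a strip of $\mathcal H_b(\bs)$ for each listed $b$-chain $\bs$ that is not ignored. The remaining types are finishers.

Take a scene with prefix $i$ and rows $s_1,\dots,s_r$. Let $b$ be least such that $(s_1,\dots,s_b)$ is in the enlarged list of player $b+1$. By induction, $(s_1,\dots,s_a)$ is fit for $(u_{a+1},i)$ for all $a\le b$. Indeed, for $a<b$ the row $s_{a+1}$ does not spoil this chain, and passing to the next input is paid for by lowering the radius by $\rho$. So in grid $b$ the first $b+1$ players share an $(r-b-1)$-healthy strip, and the scene is won.
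\end{proof}

\subsection{A stable rounding rule}\label{sec:round}

In this subsection there are $k$ slots, each with its own $N$ positions. A family $(\Sigma(s))_s$ of sets of positions, indexed by \emph{targets} $s$, is \emph{$C$-sparse} if:
\begin{itemize}
\item there are at most $Ck$ targets, and each position lies in at most $C$ sets;
\item each set has at most $C$ positions in any slot, and at most $CN|J|/k+\sqrt N$ positions in any interval $J$ of slots;
\item the sets of two different targets share at most $\sqrt N$ positions.
\end{itemize}
An \emph{instance} consists of a \emph{schedule} $K_0\le\dots\le K_P\le k$ and sets $A^q(s)\subseteq\Sigma(s)$ for $q\in[0..P]$. We require that $A^q(s)$ lie in the first $K_q$ slots, and that for $q\ge1$ its part in the first $K_{q-1}$ slots be contained in $A^{q-1}(s)$. The \emph{phase} of a slot $j\le K_P$ is the least $q$ with $j\le K_q$. Given $\xi>0$, the pair $(s,q)$ is \emph{ample} if
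\[
|A^0(s)|\ge(1+\xi)N\qquad\text{and}\qquad|A^{q'}(s)|\ge|A^{q'-1}(s)|+\xi N\quad\text{for }1\le q'\le q.
\]
A \emph{seed} specifies, independently for each slot, $L$ independent uniform positions, called \emph{candidates}, and an independent uniform real in $[0,1]$.

\begin{claim}\label{cl:round}
For all $C,P,\xi,\zeta$ there are $L$ and $\delta,c>0$ such that the following holds for large $k$ and $N$. Given a $C$-sparse family, there is a rule that selects a candidate $f_j$ in each slot $j$, as a function of the seed and the instance. For any instance, any set $D$ of at most $\delta kN$ positions, and any function $\phi$ from positions to $[-C,C]$, each statement below fails with probability at most $e^{-ck}$.
\begin{enumerate}
\item[(a)] At most $\zeta k$ ample pairs $(s,q)$ are \emph{missed}, meaning that no $f_j$ lies in $A^q(s)$.
\item[(b)] There is a set $E$ of at most $\zeta k$ slots with the following property. If $j\notin E$ and $j\le K_q$, then $f_j$ is the same for every instance with the same schedule whose sets $A^0,\dots,A^q$ agree with the given ones outside $D$.
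\item[(c)] $\err(\phi):=\bigl|\sum_j\phi(f_j)-\frac1N\sum_x\phi(x)\bigr|\le\zeta k$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose in turn $\nu$ small, $L$ large, $R$ large and $\delta$ small. Split the slots into $R$ intervals of nearly equal length, called \emph{rounds}.

\emph{Pruning.} Join target $s$ to slot $j$ if $\Sigma(s)$ contains a candidate of $j$. First delete the targets whose sets contain two candidates of one round, counted with multiplicity. Then delete all targets on cycles of length at most $4R$. The remaining graph has girth greater than $4R$ and degrees at most $\max\{R,CL\}$. It does not depend on the instance.

A target is deleted in the first step with probability at most $R(3CL/R)^2$. Let $e(s,s')$ be the expected number of common neighbors of targets $s\ne s'$. Sparsity gives
\[
e(s,s')\le L/\sqrt N+2C^2L^2/N=o(1),\qquad\sum_{s'}e(s,s')\le2C^2L^2.
\]
Slots are independent, so the expected number of cycles through $s$ with $g\ge2$ slots is at most $(2C^2L^2)^{g-1}\cdot o(1)$. Hence each target is deleted with probability at most $\nu$.

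\emph{The rule.} Fix the candidates, so that probabilities refer to the reals in the seed. Process the slots in increasing order. At a slot $j$ of phase $q$, let $X_s$ be the indicator that no earlier selection lies in $A^q(s)$. Give each candidate $x$ the weight
\[
\omega_x=\prod_{s\text{ not deleted},\ x\in A^q(s)}\frac{X_s+\nu^2}{\E X_s+\nu^2},
\]
and select a candidate with probability proportional to its weight. For $j>K_P$ all weights are $1$.

By induction, $f_j$ is determined by the slots that can be reached from $j$ along paths with decreasing slot numbers: by their seeds, their neighbors, and the membership of their candidates in the sets $A^0,\dots,A^q$. Consecutive slots on such a path lie in different rounds, so the path has length less than $2R$. Thus (b) holds with $E$ the set of slots within distance $2R$ of a slot having a candidate in $D$. By Hoeffding's inequality, at most $2\delta Lk$ slots have such a candidate, except with probability $e^{-\Omega(k)}$. This gives $|E|\le\zeta k$.

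\emph{Selection probabilities.} By the girth bound, decreasing paths that leave $j$ through different targets do not meet. So the variables $X_s$ for the neighbors $s$ of $j$ are independent. Each of them occurs in at most one weight. The $L$ weights are therefore independent with mean $1$, and they lie in $[1/B,B]$ for $B=(1+\nu^{-2})^C$. Conditional on the variables occurring in $\omega_x$, the total weight $S$ satisfies
\[
\E|L/S-1|\le(B/L)\,\E|L-S|\le2B^2/\sqrt L\le\nu.
\]
So $x$ is selected with conditional probability $(1\pm\nu)\omega_x/L$, and with overall probability $(1\pm\nu)/L$. If $s$ is not deleted, $x\in A^q(s)$ and $\E X_s\ge\nu$, then
\begin{equation}\label{eq:gain}
\Pr[x\text{ is selected and }X_s=1]\ge\frac{1-\nu}L\cdot\frac{\E X_s}{\E X_s+\nu^2}\ge\frac{1-2\nu}L.
\end{equation}

Let $\pi_q$ be the probability that $(s,q)$ is missed, with $\pi_{-1}=1$ and $A^{-1}(s)=\emptyset$. Let $La_q$ and $Lb_q$ be the numbers of candidates in $A^q(s)\setminus A^{q-1}(s)$ and in $A^{q-1}(s)\setminus A^q(s)$, respectively. At the start of phase $q$ we have $\E X_s\le\pi_{q-1}+(1+\nu)b_q$. So for a target that is not deleted,~\eqref{eq:gain} gives
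\[
\pi_q\le\max\{\nu,\ \pi_{q-1}+(1+\nu)b_q-(1-2\nu)a_q\}.
\]
Over the choice of candidates, $a_q$ and $b_q$ have means at most $2C$ and variances at most $2C/L$. Also $\E(a_q-b_q)=(|A^q(s)|-|A^{q-1}(s)|)/N$. With probability at least $1-\nu$, all these variables are within $\nu$ of their means. If so, and $(s,q)$ is ample, the recurrence gives $\pi_0,\dots,\pi_q\le\nu$, since $\nu$ is small compared with $\xi/C$. Thus an ample pair is missed with probability at most $3\nu$.

\emph{Concentration.} The expected count in (a) is at most $3\nu(P+1)Ck\le\zeta k/2$. The expectation of $\sum_j\phi(f_j)$ is within $\nu Ck\le\zeta k/2$ of $\frac1N\sum_x\phi(x)$. Changing the seed in one slot affects at most $2CL$ targets in the first pruning step. After that step degrees are bounded, and the second step and the rule have bounded range. So only boundedly many selections change, and both quantities change by $O(1)$. McDiarmid's inequality gives (a) and (c).
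\end{proof}

\subsection{The main slots}\label{sec:mainslots}

Put $k=\lceil(1+\eps)\lambda^{1/r}p^{r-1}\rceil$ and $h=\lfloor\eps m/k\rfloor=\Theta(p)$. Let $\Lambda$ be a constant with $h^{1-r}\le\Lambda/k$ and $h^{-r}\le\Lambda/m$. Choose
\[
\eta=\frac{\eps}{\bar t+2},\qquad P=\Bigl\lceil\frac{2\Lambda+2}{\eta}\Bigr\rceil,\qquad\xi=\frac{\eta}{(4r+3)P},\qquad w=\Bigl\lceil\frac{4r\Lambda}{\xi}\Bigr\rceil,\qquad N=hw.
\]
Rescale the circle to length $kN$. Then $\rho$ becomes $\bar\rho=kN\rho=o(1)$. The positions are the integers $0,\dots,kN-1$. Each slot receives $N$ consecutive positions, divided into $h$ \emph{cells} of $w$ consecutive positions.

\paragraph{Gaps.}
A wall separates positions $x<y$ if it lies in $[x,y)$. The first $i$ walls of $u$ cut the cells into at most $kh+m\le(1+\eps)m$ sets of positions, the \emph{gaps} of $(u,i)$. The interior $G^\circ$ of a gap $G$ is obtained by removing its first and last positions. The interval spanned by $G^\circ$ is at distance at least $1$ from these walls. For a set $J$ of slots, define the following sums over the gaps in $J$:
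\[
\Phi_u^i(J)=\sum_G(|G|/N)^r,\qquad\Psi_u^i(J)=\sum_G(|G^\circ|/N)^r.
\]
Both are nonincreasing in $i$, and one more wall lowers either by at most $\Lambda/m$. A slot contributes at most $\Lambda/k$. Convexity gives $\Phi_u^m([1..k])\ge k^r/((1+\eps)m)^{r-1}\ge(1+\eps)\lambda$. Moreover,
\begin{equation}\label{eq:close}
\Psi_u^i(J)\ge\Phi_u^i(J)-\xi,\qquad\text{and}\qquad|\Phi_u^i(J)-\Phi_v^i(J)|\le\xi\quad\text{if }d_i(u,v)<1.
\end{equation}
The first bound holds since each of at most $2m$ gaps loses at most $2rw^{r-1}/N^r$. The second follows since each interior for one input lies within a gap for the other.

\paragraph{Schedules.}
Split the slots into a constant number of intervals, called \emph{chunks}, each contributing at most $\kappa$ to any $\Phi$. Here $\kappa$ is sufficiently small in terms of the constants above. Put $m_q=\lceil qm/P\rceil$ and $\tau_{t,q}=1+(\bar t-t+1)\eta+q\eta/P<1+\eps$. For $u$ of type $t$, let $K_q(u)$ be the least chunk endpoint $K$ with $\Phi_u^{m_q}([1..K])\ge\lambda\tau_{t,q}$. This is nondecreasing in $q$.

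Write $q^-=\max\{q-1,0\}$. If $v$ has lower type than $u$ and $d_{m_{q^-}}(u,v)<1$, then
\begin{equation}\label{eq:lag}
K_q(u)\le K_{q^-}(v).
\end{equation}
Indeed, the threshold for $v$ exceeds that for $u$ by at least $\eta-\eta/P$. Passing from $\Phi_v^{m_{q^-}}$ to $\Phi_u^{m_q}$ loses at most $\xi+2\Lambda/P\le\eta-\eta/P$. Informally, a player relies only on slots that the lower types have settled a phase earlier.

Each input $u$ also colors the chunks, obtaining a partition $J_1,\dots,J_\lambda$ of the slots with
\begin{equation}\label{eq:color}
\bigl|\Phi_u^{m_q}(J_\chi\cap[1..K_q(u)])-\tau_{t,q}\bigr|\le\xi\qquad\text{for all }q\text{ and }\chi.
\end{equation}
Such a coloring exists by Chebyshev's inequality. Under a uniform coloring, each of these sums has mean within $\kappa$ of $\tau_{t,q}$ and variance at most $\kappa\Lambda$.

\paragraph{Seeds.}
For $t=1,\dots,\bar t$ we choose constants $\hat C_t,\zeta_t,(L_t,\delta_t,c_t),\Gamma_t,C_t,C'_t$, in this order. The triple comes from Claim~\ref{cl:round} applied to $(\hat C_t,P,\xi,\zeta_t)$. The number $\zeta_t$ is sufficiently small, and the others are sufficiently large integers, in terms of everything chosen earlier.

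Give each row of $W_t$ an independent seed with $L_t$ candidates per slot. A cell is \emph{crowded} for type $t$ if it contains candidates of more than $C'_t$ rows of $W_t$. A given candidate lies in a crowded cell with probability at most $L_t|W_t|/(hC'_t)$. So, with probability at least $1-1/(2\bar t)$, all but $p$ rows of $W_t$ have such a candidate in at most $\zeta_tk$ slots. Call these rows \emph{light}.

The \emph{support} $\Sigma(s)$ of a row is the union of the uncrowded cells containing its candidates. The support $\Sigma(\bs)$ of a chain is the intersection of the supports of its rows. For the empty chain it consists of all positions. A position lies in the supports of at most $\prod_{t'<t}(1+C'_{t'})$ chains below $t$.

Given a coloring, the targets for type $t$ are the pairs $(\bs,\chi)$, where $\bs$ is an $(r-1)$-chain below $t$. The set of this target is the part of $\Sigma(\bs)$ in the slots $J_\chi$. With probability $1-o(1)$ this family is $\hat C_t$-sparse for every coloring. To see this, note that $r-1$ given rows have candidates in a common cell of a given slot with probability $O(h^{2-r})=O(N/k)$. Two different chains involve at least $r$ rows, for which this probability is $O(1/k)$. Now apply the Chernoff bound $\Pr[Y>6\E Y+\log^2m]\le2^{-\log^2m}$ to the numbers of such slots, for all chains, pairs of chains and intervals.

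A \emph{test system} assigns to each chain below $t$ of length at most $r-2$ at most $n_0$ functions, called tests. They vanish outside the support of the chain and take values in $\{(g/w)^e:g\in[0..w],\,e\in[1..r-1]\}$. Here $n_0$ is $4\Lambda/\xi+4$ times the number of unions of chunks. A \emph{task} consists of a coloring, an instance, a set $D$ of at most $\delta_tkN$ positions, and a test system. A row \emph{solves} the task if (a) and (b) of Claim~\ref{cl:round} hold, and $\sum_\phi\err(\phi)\le\zeta_tk$, the sum being over all tests.

This sum is the largest error of a signed sum of the tests. There are $2^{O(p^{r-2})}=2^{o(k)}$ signed sums, each bounded by $\hat C_t$. So a row fails a given task with probability at most $e^{-c_tk/2}$, independently of the other rows of its type. The supports have total size $O(m)$, so there are $2^{O(m)}$ tasks, with an implied constant independent of $C_t$. Hence the probability that some task is failed by more than $\sqrt{C_t}\,p$ rows is at most
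\[
2^{O(m)}\,2^{|W_t|}\exp\bigl(-c_t\sqrt{C_t}\,kp/2\bigr)=o(1).
\]
Fix seeds with all these properties for all types.

\paragraph{Teams.}
We define the strategy by induction on the type. Put $\sigma_0=1/4$ and $\sigma_t=\sigma_{t-1}/(4\Gamma_t)$. An input $u$ of type $t$ will receive a row, lists of chains, positions $f_j(u)$, and an exceptional set of slots $E(u)$, with the following property.
\begin{enumerate}
\item[\textbf{(F)}] If $j\notin E(u)$ and $j\le K_q(u)$, then $f_j(u')=f_j(u)$ for every input $u'$ with the same row as $u$ and $d_{m_q}(u,u')\le\sigma_t$.
\end{enumerate}

A \emph{team} $(i;v_1,\dots,v_a)$, where $1\le a<r$, consists of a prefix length and inputs of increasing types. Their rows form its chain $\bs$. It is \emph{$\gamma$-near} $u$ if $d_i(u,v_b)\le\gamma$ for all $b$. For $i'\le i$, a slot $j$ is \emph{common} at $i'$ if all $f_j(v_b)$ lie in one gap $G\subseteq\Sigma(\bs)$ of $(v_1,i')$. It is \emph{sound} if moreover $f_j(v_b)\in G^\circ$ and $j\notin E(v_b)$ for all $b$. The team is \emph{regular} if, for every $i'\le i$ and every union $J$ of chunks,
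\begin{equation}\label{eq:reg}
\sum_{j\in J\text{ common}}\Bigl(\frac{|G|}N\Bigr)^{r-a}\le\Phi_{v_1}^{i'}(J)+2a\xi,\qquad
\sum_{j\in J\text{ sound}}\Bigl(\frac{|G^\circ|}N\Bigr)^{r-a}\ge\Psi_{v_1}^{i'}(J)-2a\xi.
\end{equation}
Both sums are nonincreasing in $i'$. Shortening the prefix of a team preserves regularity and nearness.

\paragraph{The strategy.}
An input $u$ of type $t$ proceeds in three steps.

\emph{1. The instance.} Let $\bs$ be an $(r-1)$-chain below $t$, and let $\gamma>0$. A \emph{rival} is a team $(i;u_1,\dots,u_{r-1})$ with chain $\bs$ that is $\gamma$-near $u$, such that some regular team with the same chain and prefix is also $\gamma$-near $u$. Let $A^q(\bs;u,\gamma)$ consist of the positions $x\in\Sigma(\bs)$, in slots $j\le K_q(u)$, that satisfy the following condition, where $e$ is the phase of $j$:
\begin{quote}
For every rival with $m_{e^-}\le i\le m_q$, the interval spanned by $x,f_j(u_1),\dots,f_j(u_{r-1})$ lies within one cell, at distance more than $1/2$ from the first $i$ walls of $u_1$.
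\end{quote}
Restricting these sets to each $J_\chi$ gives an instance. The sets shrink as $\gamma$ grows. Put
\[
D_\gamma=\bigcup_{\bs,q}\bigl(A^q(\bs;u,\gamma-\sigma_t)\setminus A^q(\bs;u,\gamma+\sigma_t)\bigr),\qquad\gamma\in\{2\sigma_t,4\sigma_t,\dots,2\Gamma_t\sigma_t\}.
\]
For fixed $\bs$ and $q$ these differences are disjoint, so $\sum_\gamma|D_\gamma|\le(P+1)\hat C_tkN$. Choose a \emph{margin} $\gamma$ with $|D_\gamma|\le\delta_tkN$. Use the instance for this $\gamma$, and $D=D_\gamma$. Note that $2\gamma\le\sigma_{t-1}$.

\emph{2. The tests.} Let $\bs$ be an $a$-chain below $t$, with $1\le a\le r-2$. Among the regular teams with chain $\bs$ that are $a\bar\rho$-near $u$, if there are any, choose a \emph{witness} with the longest prefix $i^*$. Choose at most $2\Lambda/\xi+2$ checkpoints in $[0..i^*]$, including both ends, at most $\xi m/\Lambda$ apart. For each checkpoint $i'$ and each union $J$ of chunks, form the tests
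\[
\phi=\sum_{j\in J\text{ common}}(|G|/w)^{r-a-1}\mathbf 1_G,\qquad\psi=\sum_{j\in J\text{ sound}}(|G^\circ|/w)^{r-a-1}\mathbf 1_{G^\circ}.
\]
For the empty chain, take $a=0$ and $i^*=m$, and sum over all gaps of $(u,i')$ in $J$. This completes a task.

\emph{3. The row.} The \emph{tag} of $u$ consists of its schedule, coloring and margin. The number of possible tags is a constant independent of $C_t$. So we can divide $W_t$ among the tags in advance, giving each more than $3\sqrt{C_t}\,p$ rows. The input $u$ chooses a row of its tag that is light, is admissible, and solves its task. It plays the candidates selected by the rule with that row's seed. Let $E(u)$ be the set from (b), together with the slots in which $f_j(u)$ is outside the support of the row. Then $|E(u)|\le2\zeta_tk$.

The input lists each $(r-1)$-chain that occurs in a missed ample pair. It also lists each shorter nonempty chain whose witness, with $u$ appended, is not regular.

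\begin{claim}\label{cl:valid}
Property (F) holds, the team $(m;u)$ is regular, and $u$ lists at most $\theta p^a$ $a$-chains for each $1\le a<r$.
\end{claim}

\begin{proof}
Let $u'$ be as in (F). It has the same tag as $u$. For $q'\le q$, the triangle inequality applied to rivals gives
\[
A^{q'}(\bs;u,\gamma+\sigma_t)\subseteq A^{q'}(\bs;u',\gamma)\subseteq A^{q'}(\bs;u,\gamma-\sigma_t).
\]
So the two instances agree outside $D$ up to phase $q$, and (b) gives (F). By (a), at most $\zeta_tk\le\theta p^{r-1}$ chains of length $r-1$ are listed.

Now let $a\le r-2$. The numbers $\frac1N\sum_x\phi(x)$ and $\frac1N\sum_x\psi(x)$ equal $h^{r-a-1}$ times the two sums in~\eqref{eq:reg} for the witness. For $a=0$ they equal $h^{r-1}\Phi_u^{i'}(J)$ and $h^{r-1}\Psi_u^{i'}(J)$. After $u$ is appended, $h^{r-a-1}$ times the first sum is at most $\sum_j\phi(f_j(u))$, and $h^{r-a-1}$ times the second is at least $\sum_{j\notin E(u)}\psi(f_j(u))$.

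Call the error of a test, plus the sum of its values at $f_j(u)$ for $j\in E(u)$, its \emph{loss}. Suppose each test of a chain has loss at most $\xi h^{r-a-1}$. Then the extended team satisfies the bounds in~\eqref{eq:reg} with error $(2a+1)\xi$ at the checkpoints. By monotonicity the error between checkpoints is at most $(2a+2)\xi$, so this team is regular. The total loss of all tests is at most $3\hat C_t\zeta_tk$. Hence at most $3\hat C_t\zeta_tk/(\xi h^{r-a-1})\le\theta p^a$ chains of length $a$ fail. For $a=0$ this bound is less than $1$, so $(m;u)$ is regular.
\end{proof}

\begin{claim}\label{cl:ample}
Let $u$ have type $t$ and margin $\gamma$, and let $\bs$ be an $(r-1)$-chain below $t$. Suppose a regular team with chain $\bs$ and prefix $i$ is $\gamma$-near $u$. Let $q$ be least with $i\le m_q$. Then $((\bs,\chi),q)$ is ample for every color $\chi$.
\end{claim}

\begin{proof}
Among the regular teams with chain $\bs$ that are $\gamma$-near $u$, take one with the longest prefix, $(i^*;v_1,\dots,v_{r-1})$. Fix $q'\le q$, and put $i'=\min\{m_{q'},i^*\}$ and $A=A^{q'}(\bs;u,\gamma)$. Consider a slot $j\le K_{q'}(u)$, of phase $e$. Then $m_{e^-}\le i'\le m_{q'}$.

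The chosen team, shortened to $i'$, is a rival. So if $A$ meets slot $j$, then $j$ is common at $i'$, and the part of $A$ in this slot lies in the corresponding gap $G$.

Conversely, suppose $j$ is sound at $i'$, and take a rival $(i'';u_1,\dots,u_{r-1})$ with $m_{e^-}\le i''\le m_{q'}$. By maximality of $i^*$ we have $i''\le i'$. Hence $d_{i''}(u_b,v_b)\le2\gamma\le\sigma_{t-1}$ for all $b$. By~\eqref{eq:lag}, $j\le K_{e^-}(v_b)$, so (F) gives $f_j(u_b)=f_j(v_b)\in G^\circ$. The interval spanned by $G^\circ$ is at distance at least $1-2\gamma>1/2$ from the first $i''$ walls of $u_1$. Therefore $G^\circ\subseteq A$.

By~\eqref{eq:reg} and~\eqref{eq:close}, the number of positions of $A$ in $J_\chi$, divided by $N$, is within $2r\xi$ of $\Phi_u^{i'}(J_\chi\cap[1..K_{q'}(u)])$. By~\eqref{eq:color} and monotonicity, it is at least $\tau_{t,q'}-(2r+1)\xi$. If $q'<q$, then $i'=m_{q'}$, so it is also at most $\tau_{t,q'}+(2r+1)\xi$. Ampleness follows, since $\tau_{t,0}\ge1+\eta$ and $\tau_{t,q'}-\tau_{t,q'-1}=(4r+3)\xi$.
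\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:game}]
Use the $k$ main slots and $\lambda$ copies of the slots from Claims~\ref{cl:types} and~\ref{cl:lists}. This makes at most $k+2\lambda\eps p^{r-1}$ slots, which suffices after rescaling $\eps$. Consider a scene with prefix $i$, inputs $u_1,\dots,u_r$ and rows $s_1,\dots,s_r$. We may assume that the types increase and that no player $b+1$ lists $(s_1,\dots,s_b)$, since otherwise $\lambda$ auxiliary slots win.

We claim that for $1\le a<r$, some regular team with chain $(s_1,\dots,s_a)$ and prefix $i$ is $a\bar\rho$-near $u_{a+1}$. For $a=1$, take $(i;u_1)$, by Claim~\ref{cl:valid}. If the statement holds for some $a\le r-2$, then $u_{a+1}$ has a witness for this chain with prefix at least $i$. The chain is not listed, so appending $u_{a+1}$ gives a regular team. Shortened to $i$, this team is $(a+1)\bar\rho$-near $u_{a+2}$.

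The margin $\gamma$ of $u_r$ is a constant, so it exceeds $r\bar\rho$. Thus $(i;u_1,\dots,u_{r-1})$ is a rival for $u_r$, and Claim~\ref{cl:ample} applies to $\bs=(s_1,\dots,s_{r-1})$, with $q$ least such that $i\le m_q$. Since $\bs$ is not listed, each color contains a slot $j$ with $f_j(u_r)\in A^q(\bs;u_r,\gamma)$. The phase $e$ of this slot satisfies $m_{e^-}\le i\le m_q$. By the definition of $A^q$, each of these $\lambda$ slots wins.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We use the following case of Dold's theorem~\cite{Dol83}. Let $q$ be prime, and let $\mathbb Z_q$ act freely on the sphere $S^d$ and orthogonally on $\mathbb R^e$, with no nonzero fixed vector. If $e\le d$, then every continuous equivariant map $S^d\to\mathbb R^e$ has a zero.

Put $d=k(q-1)+1$, which is odd. Let $\mathbb Z_q$ act on $S^d\subset\mathbb C^{(d+1)/2}$ by multiplication by $q$-th roots of unity. Each nonidentity element moves each point by geodesic distance at least $2\pi/q$. Let $X$ be an $n$-point subset of $S^d/\mathbb Z_q$ that is $\delta$-dense in the quotient metric, with $\delta=O_{k,q}(n^{-1/d})$. Let $\tilde X$ be its preimage in the sphere.

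Consider an $(\alpha,r,\lambda)$-cover $T_1,\dots,T_k$. By Gupta's theorem~\cite{Gup01}, we may assume that the trees have vertex set $X$, after replacing $\alpha$ by $8\alpha$. Realize each tree edge by a shortest path in the quotient, and lift $T_j$ to the sphere. This gives a lift $\ell_j(x)\in\tilde X$ of each $x\in X$, with $d_{S^d}(\ell_j(x),\ell_j(y))\le d_{T_j}(x,y)$. For $\tilde x$ above $x$, let its label $g_j(\tilde x)\in\mathbb Z_q$ be the element taking $\ell_j(x)$ to $\tilde x$.

For $z\in S^d$, let $\pi_z$ be the distribution on $\tilde X$ proportional to $\max\{0,2\delta-d_{S^d}(z,\tilde x)\}$. Map $z$ to the $k$ distributions of the labels $g_j$ under $\pi_z$, each minus the uniform distribution. This is a continuous map into a space of dimension $k(q-1)$, equivariant for the cyclic shift of labels. So for some $z$ all $k$ labels are uniform.

Draw $r$ independent points from this $\pi_z$. The expected number of indices $j$ at which all their labels agree is $k/q^{r-1}<\lambda$. Fix an outcome with fewer than $\lambda$ such indices, and let $S$ be its image in $X$. Then $\diam_XS\le4\delta$. At any other index $j$, two of the points have different labels, so their lifts $\ell_j$ are at distance at least $2\pi/q-4\delta$. One of the $\lambda$ trees serving $S$ has such an index. Hence $8\alpha\cdot4\delta\ge2\pi/q-4\delta$, and $\alpha=\Omega_{k,q}(n^{1/d})$.\qed

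\end{document}
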